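\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\AD}{A(\overline{\mathbb D})}
\newcommand{\Sch}{\mathcal S_s}
\newcommand{\Yt}{\widetilde Y}

\begin{document}

\title{A short proof of the sharp Faber bound on ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

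\begin{abstract}
Lahwate recently computed the supremum of $\norm{f_g(T)+tI}$, where the
numerical range of $T$ lies in an ellipse and $f_g$ is the Faber transform
of a Schur function $g$ with prescribed value at $0$. We derive his
theorem from Ando's factorization of operators with numerical radius at
most one and von Neumann's inequality. The proof writes $f_g(T)$ as a
M\"obius function of a compression. The two terms of the sharp bound then
come from the numerical range of the operator being compressed and from
that operator itself. The argument is the same in every dimension and
includes the disk.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All operators below are bounded and act on complex Hilbert spaces. We
write $W(T)=\{\inner{Tx}{x}:\norm x=1\}$ for the numerical range of $T$
and $w(T)$ for its numerical radius. The open unit disk, the unit circle
and the disk algebra are denoted by $\D$, $\T$ and $\AD$. For
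$-1<\theta<1$, put
\begin{equation}\label{eq:beta}
 \beta_\theta(u)=\frac{\theta+u}{1+\theta u}
 =\theta+(1-\theta^2)\frac{u}{1+\theta u}.
\end{equation}
This is an automorphism of $\D$ with inverse $\beta_{-\theta}$. We fix
$0\leq s<1$ and consider the symbols
\[
 \Sch=\{g\in H^\infty(\D):\norm g_\infty\leq1,\ g(0)=s\}.
\]

Suppose that $w(T)\leq1$ and $g\in\Sch\cap\AD$. The theorem of Berger and
Stampfli~\cite{BergerStampfli}, applied to $\beta_{-s}\circ g$, shows that
$g(T)=\beta_s(Y)$ for an operator $Y$ with $w(Y)\leq1$. Estimates for
$g(T)$ thereby become estimates for the two moments $\inner{Yx}{x}$ and
$\norm{Yx}^2$. This is how Klaja et al.~\cite{KMR} prove the teardrop
theorem of Drury~\cite{Drury}; see~\cite{LahwateIghachane} for an
extension to $\rho$-contractions.

Now fix $0\leq\delta<1$, and let $G_\delta$ be the interior of
\[
 K_\delta=\Bigl\{x+iy:\frac{x^2}{(1+\delta)^2}+\frac{y^2}{(1-\delta)^2}\leq1\Bigr\}.
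\]
The \emph{Faber transform} of a holomorphic function $g$ on $\D$ is
\begin{equation}\label{eq:faber}
 f_g(z)=g(u_1)+g(u_2)-g(0),
 \qquad z\in G_\delta,
\end{equation}
where $u_1,u_2$ are the roots of $u^2-zu+\delta$. Following~\cite{Lahwate},
we call $(g,T)$ \emph{admissible} if $g\in\Sch$, $W(T)\subseteq K_\delta$,
and $g\in\AD$ or $\sigma(T)\subset G_\delta$. The operator $f_g(T)$ is
obtained by polynomial approximation of $g$ in the first case, and by the
holomorphic calculus in the second; see Section~\ref{sec:pre}.

Beckermann and Reichel~\cite{BeckermannReichel} proved that
$\norm{f_g(T)+g(0)I}\leq2\norm g_\infty$, in fact on general convex sets.
Putinar and Tsikalas~\cite{PutinarTsikalas} use Faber dilations to obtain
bounds in terms of the supremum of the function rather than that of its
symbol. On the ellipse, Lahwate found the exact bound for every shift and
every value of $g(0)$. To state it, put
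\begin{gather*}
 k=s^2,\qquad
 a=\frac{1-k}{1-k\delta},\qquad
 b=\frac{(1-k)\delta}{1-k\delta^2},\qquad
 A_\delta=\begin{pmatrix}0&2\\2\delta&0\end{pmatrix},\\
 C=-s\delta b,\qquad R=1+b,\qquad
 c=s-2s\delta a,\qquad r=(1+\delta)a,\qquad d=(1-\delta)a.
\end{gather*}

\begin{theorem}[{Lahwate~\cite[Theorem~1.1]{Lahwate}}]\label{thm:main}
If $0\leq\delta<1$, $0\leq s<1$ and $t\in\C$, then
\begin{equation}\label{eq:main}
 \sup_{(g,T)\ \mathrm{admissible}}\norm{f_g(T)+tI}
 =
 \max\Bigl\{R+\abs{C+t},\ r+\sqrt{d^2+\abs{c+t}^2}\Bigr\}.
\end{equation}
Each of the two numbers on the right equals $\norm{f_{g_\eta}(T)+tI}$ for
some symbol $g_\eta(u)=\beta_s(\eta u)$, $\eta\in\T$. Here $T$ is a scalar
in $\partial K_\delta$ for the first number, and $T=A_\delta$ for the
second.
\end{theorem}

The Faber transform is not multiplicative when $\delta>0$, so the
reduction used on the disk does not apply directly. The upper bound is
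proved in~\cite{Lahwate} by another route, the only one we know of in the
literature. After a reduction to matrices and to $\delta>0$, it combines
the annular representation of Agler et al.~\cite{ALY} with the quantum
annulus dilation of McCullough and Pascoe~\cite{McCulloughPascoe}. The
Heinz inequality, Schur complements and identities for a pair of
projections then lead to a family of $2\times2$ matrix inequalities,
which is settled by a determinant computation.

We show that a M\"obius reduction is possible after all. The main point
is the identity
\begin{equation}\label{eq:key-intro}
 f_g(T)=\beta_s(J^*\Yt J),
 \qquad
 \Yt=2Z(I-sZ)^{-1},
\end{equation}
in which $J$ is an isometry and $Z$ is a contraction multiplied on each
side by a fixed diagonal weight. For $Y=J^*\Yt J$ and a unit vector $x$,
the second moment $\norm{Yx}^2$ lies between $\abs{\inner{Yx}{x}}^2$ and
$\|\Yt Jx\|^2$. The inequality to be proved is affine in this moment, and
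the two endpoints give the two numbers in~\eqref{eq:main}.

Apart from elementary facts, we use only von Neumann's inequality and
Ando's factorization (Theorem~\ref{thm:ando}). Neither annulus theorem is
needed, and no result of~\cite{Lahwate} is assumed. Several ingredients
have earlier sources, which we name where they occur. In particular, the
extremal examples are Lahwate's, and he uses affine dependence on the
second moment to study a fixed linear-fractional
function~\cite[Theorem~5.5]{Lahwate}. The new step
is~\eqref{eq:key-intro}, which makes that device available for every
symbol.

In Section~\ref{sec:pre} we dilate the Faber calculus and prove the
identity behind~\eqref{eq:key-intro}. Section~\ref{sec:norm} contains the
upper bound, followed by the two models that attain it.

\section{Faber calculus and a reflected dilation}\label{sec:pre}

Recall that $\sigma(T)\subseteq\overline{W(T)}$. Von Neumann's
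inequality~\cite{vonNeumann} says that, for a contraction $X$, the
polynomial calculus extends to a homomorphism $h\mapsto h(X)$ on $\AD$
with $\norm{h(X)}\leq\norm h_\infty$.

\subsection{The Faber transform}\label{ssec:faber}

The power sums $P_n(z)=u_1^n+u_2^n$ are polynomials in $z$, since
\begin{equation}\label{eq:recurrence}
 P_0=2,\qquad P_1=z,\qquad P_{n+2}=zP_{n+1}-\delta P_n.
\end{equation}
For a polynomial $g(u)=\sum a_nu^n$, formula~\eqref{eq:faber} reads
$f_g=\sum a_nP_n-g(0)$.

If a root $u$ has modulus $\varrho\geq1$, then $z=u+\delta/u$ lies on the
ellipse with semi-axes $\varrho\pm\delta/\varrho\geq1\pm\delta$, so
$z\notin G_\delta$. Hence the roots stay in a compact subset of $\D$ while
$z$ stays in a compact subset of $G_\delta$. Thus~\eqref{eq:faber} is well
defined, and locally uniform convergence of symbols on $\D$ implies
locally uniform convergence of their transforms on $G_\delta$. In
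particular, $f_g$ is holomorphic.

When $\sigma(T)\subset G_\delta$, this has two consequences. First, the
two definitions of $f_g(T)$ agree for $g\in\AD$. Second, if $g\in\Sch$,
the symbols $u\mapsto g(\varrho u)$ with $0<\varrho<1$ lie in
$\Sch\cap\AD$, and their transforms at $T$ converge in norm to $f_g(T)$ as
$\varrho\uparrow1$. It therefore suffices to prove the upper bound
in~\eqref{eq:main} for $g\in\Sch\cap\AD$.

\subsection{The dilation}\label{ssec:dilation}

\begin{theorem}[Ando~\cite{Ando}]\label{thm:ando}
Every operator $T_0$ on a Hilbert space $\mathcal H$ with $w(T_0)\leq1$
has the form $T_0=2(I-B^*B)^{1/2}B$ for a contraction $B$ on $\mathcal H$.
\end{theorem}

For a Hilbert space $\mathcal M$, put $\mathcal K=\mathcal M\oplus\mathcal M$
and
\[
 N=\begin{pmatrix}0&I\\\delta I&0\end{pmatrix}
 \quad\text{on }\mathcal K.
\]
This is a contraction with $N^2=\delta I$. To an isometry
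$J:\mathcal H\to\mathcal K$ we attach the reflection
\[
 S=2JJ^*-I,
\]
which is unitary and satisfies $J^*S=J^*$.

\begin{proposition}\label{prop:dilation}
Let $T$ act on $\mathcal H$, with $W(T)\subseteq K_\delta$.

\noindent{\rm (i)} There are a Hilbert space $\mathcal M$ and an isometry
$J:\mathcal H\to\mathcal K$ with $T=2J^*NJ$.

\noindent{\rm (ii)} The map $g\mapsto f_g(T)$ extends continuously from
the polynomials to $\AD$, and for any $\mathcal M$ and $J$ as
in~{\rm(i)},
\begin{equation}\label{eq:dilation}
 f_g(T)=2J^*g(SN)J-g(0)I,
 \qquad g\in\AD.
\end{equation}
\end{proposition}

\begin{proof}
For part~(i), let $T_0=(T-\delta T^*)/(1-\delta^2)$, so that
$T=T_0+\delta T_0^*$. The set $W(T_0)$ is the image of $W(T)$ under
$x+iy\mapsto x/(1+\delta)+iy/(1-\delta)$, and hence $w(T_0)\leq1$. Take
$B$ from Theorem~\ref{thm:ando} and $\mathcal M=\mathcal H$. Then
$Jx=\bigl((I-B^*B)^{1/2}x,Bx\bigr)$ defines an isometry, and
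$2J^*NJ=T_0+\delta T_0^*$.

For part~(ii), we compute
\[
 J^*(SN)^2=J^*N(2JJ^*-I)N=TJ^*(SN)-\delta J^*.
\]
Multiplying on the right by $2(SN)^nJ$ shows that the operators
$2J^*(SN)^nJ$ satisfy the recurrence~\eqref{eq:recurrence} with $T$ in
place of $z$. The first two are $2I$ and $T$, so $2J^*(SN)^nJ=P_n(T)$ for
all $n\geq0$. This is~\eqref{eq:dilation} for polynomials. Since $SN$ is a
contraction, the right-hand side of~\eqref{eq:dilation} is continuous on
$\AD$.
\end{proof}

Part~(i) is known from Choi and Li~\cite{ChoiLi}, and its deduction from
Ando's theorem appears in~\cite[Theorem~5.4]{BCD}. For $\delta>0$, the
contraction $X=SN$ satisfies $SXS=\delta X^{-1}$. Thus part~(ii) is an
explicit version of the contractive dilations with this symmetry that
Agler et al.~\cite{ALY} construct for matrices.

\subsection{A M\"obius identity}\label{ssec:mobius}

The next lemma removes the reflection and moves the compression inside
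$\beta_s$.

\begin{lemma}\label{lem:mobius}
Let $Z$ be a contraction on $\mathcal K$, let $J:\mathcal H\to\mathcal K$
be an isometry, and put $\Yt=2Z(I-sZ)^{-1}$ and $Y=J^*\Yt J$. Then $I+sY$
and $I+s\Yt$ are invertible, and
\[
 \beta_s(Y)=2J^*\beta_s(SZ)J-sI,
 \qquad
 \beta_s(\Yt)=2\beta_s(Z)-sI.
\]
\end{lemma}

\begin{proof}
Put $Q=J^*\Yt$, so that $Y=QJ$. Then
\[
 I+sSZ=I-sZ+2sJJ^*Z=(I+sJQ)(I-sZ).
\]
Hence $I+sJQ$ is invertible, and therefore so is $I+sQJ=I+sY$. Using
$J^*S=J^*$ and $(I+sJQ)J=J(I+sY)$, we get
\[
 2J^*SZ(I+sSZ)^{-1}J=Q(I+sJQ)^{-1}J=Y(I+sY)^{-1}.
\]
Multiply by $1-k$ and add $sI$. By~\eqref{eq:beta}, this gives the first
identity. The assertions about $\Yt$ are the case $J=I$.
\end{proof}

\section{The sharp shifted norm}\label{sec:norm}

\subsection{Weighted contractions}\label{ssec:weighted}

On $\mathcal K=\mathcal M\oplus\mathcal M$, put
\[
 D=\diag(I,\sqrt\delta\,I),
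 \qquad
 E=\diag(\sqrt\delta\,I,I),
 \qquad
 \mathcal Z=\{DBE:\norm B\leq1\}.
\]
Every member of $\mathcal Z$ is a contraction, and $ED=\sqrt\delta\,I$.
For $Z\in\mathcal Z$, define
\begin{equation}\label{eq:Zpm}
 Z_\pm=(I\pm sZ)^{-1}(Z\pm s\delta I)
 =(1-k\delta)Z(I\pm sZ)^{-1}\pm s\delta I.
\end{equation}
For $\ell\geq0$, we shall also use the real symmetric matrix
\[
 H_\ell=\begin{pmatrix}2a&\ell\\\ell&2a\delta\end{pmatrix}
 =\begin{pmatrix}r+d&\ell\\\ell&r-d\end{pmatrix},
\]
whose larger eigenvalue is $r+\sqrt{d^2+\ell^2}$.

\begin{lemma}\label{lem:weighted}
\noindent{\rm (i)} If $S$ is unitary and $\psi\in\AD$ satisfies
$\norm\psi_\infty\leq1$, then $N\psi(SN)\in\mathcal Z$.

\noindent{\rm (ii)} If $Z\in\mathcal Z$, then $Z_\pm\in\mathcal Z$.

\noindent{\rm (iii)} If $Z\in\mathcal Z$ and $\tau\in\C$, then
\[
 w(2Z)\leq1+\delta,
 \qquad
 \norm{2aZ+\tau I}\leq r+\sqrt{d^2+\abs\tau^2}.
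\]
\end{lemma}

\begin{proof}
For part~(i), write $N=DVE$, where $V(x_1,x_2)=(x_2,x_1)$. Regrouping the
factors gives $N(SN)^n=DV(ESDV)^nE$ for $n\geq0$. Since $ESDV$ is a
contraction, von Neumann's inequality yields
\[
 N\psi(SN)=DV\psi(ESDV)E,
 \qquad
 \norm{V\psi(ESDV)}\leq1.
\]

For part~(ii), let $Z=DBE$ and $\theta=\pm s\sqrt\delta$. Then
\[
 (I\pm sZ)D=D(I+\theta B),
 \qquad
 Z\pm s\delta I=D(B+\theta I)E.
\]
Hence $Z_\pm=D\beta_\theta(B)E$, and $\beta_\theta(B)$ is a contraction.

For part~(iii), let $x=(x_1,x_2)$ and $y=(y_1,y_2)$ be unit vectors. Then
\[
 2\abs{\inner{Zx}{y}}
 \leq\norm{Ex}^2+\norm{Dy}^2
 =\delta\norm{x_1}^2+\norm{x_2}^2+\norm{y_1}^2+\delta\norm{y_2}^2.
\]
For $y=x$ the right-hand side is $1+\delta$, which is the first estimate.
In general, put $\xi=(\norm{y_1},\norm{x_1})$ and
$\xi'=(\norm{x_2},\norm{y_2})$. Since
$\abs{\inner xy}\leq\norm{x_1}\norm{y_1}+\norm{x_2}\norm{y_2}$, we obtain
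\[
 \abs{\inner{(2aZ+\tau I)x}{y}}
 \leq\tfrac12\inner{H_{\abs\tau}\xi}{\xi}+\tfrac12\inner{H_{\abs\tau}\xi'}{\xi'}.
\]
The second estimate follows because $\norm\xi^2+\norm{\xi'}^2=2$.
\end{proof}

The operator $ESDV$ is the Aluthge transform~\cite{Aluthge} of $SN$.
Part~(i) plays the role of the weighted Schwarz inequality that
is derived from the Heinz inequality in~\cite[Lemma~3.1]{Lahwate}.

We now locate the constants of Theorem~\ref{thm:main}. Two applications
of~\eqref{eq:beta} give
\begin{equation}\label{eq:small-circle}
 \beta_s(\delta v)-s=\frac{(1-k)\delta v}{1+s\delta v}=C+b\,\beta_{s\delta}(v),
 \qquad v\in\T.
\end{equation}
Let $\Delta$ be the closed disk with diameter $[z_-,z_+]$, where
\[
 z_\pm=\frac{2s\delta\pm(1+\delta)}{1-k\delta}.
\]

\begin{lemma}\label{lem:constants}
\noindent{\rm (i)} The function $1+sz$ has no zero in $\Delta$, and
$\beta_s(\Delta)=\{z:\abs{z-C}\leq R\}$.

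\noindent{\rm (ii)} If $Z\in\mathcal Z$ and $\Yt=2Z(I-sZ)^{-1}$, then
$W(\Yt)\subseteq\Delta$ and
\begin{equation}\label{eq:focal}
 \beta_s(\Yt)=2\beta_s(Z)-sI=cI+2aZ_+.
\end{equation}
Moreover, $\|\beta_s(\Yt)+tI\|\leq r+\sqrt{d^2+\abs{c+t}^2}$ for every
$t\in\C$.
\end{lemma}

\begin{proof}
For part~(i), we have
\[
 1+sz_\pm=\frac{(1\pm s)(1\pm s\delta)}{1-k\delta}>0,
 \qquad
 \frac{z_\pm}{1+sz_\pm}=\frac{\pm1}{1\pm s}+\frac{\pm\delta}{1\pm s\delta}.
\]
The first formula gives $\Real(1+sz)>0$ on $\Delta$. As $\beta_s$ has real
coefficients, it maps $\Delta$ onto the closed disk that has
$\beta_s(z_\pm)$ as endpoints of a diameter. By the second formula,
\eqref{eq:beta} and~\eqref{eq:small-circle},
\[
 \beta_s(z_\pm)=\beta_s(\pm1)+\beta_s(\pm\delta)-s=C\pm R.
\]

For part~(ii), formula~\eqref{eq:Zpm} gives
$(1-k\delta)\Yt=2Z_-+2s\delta I$. Since $w(2Z_-)\leq1+\delta$ by
Lemma~\ref{lem:weighted}(ii) and~(iii), we get $W(\Yt)\subseteq\Delta$.
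The first equality in~\eqref{eq:focal} is in Lemma~\ref{lem:mobius}. The
second follows from~\eqref{eq:beta} and~\eqref{eq:Zpm}:
\[
 2\beta_s(Z)-sI=sI+2(1-k)Z(I+sZ)^{-1}=sI+2a(Z_+-s\delta I).
\]
For the norm estimate, apply Lemma~\ref{lem:weighted}(iii) to
$Z_+\in\mathcal Z$ with $\tau=c+t$.
\end{proof}

\subsection{Compression and the upper bound}\label{ssec:upper}

The following lemma is an abstract form of the two-moment argument
of~\cite{KMR} and~\cite[Theorem~5.5]{Lahwate}.

\begin{lemma}\label{lem:compression}
Let $\Yt$ be an operator with $W(\Yt)\subseteq\Delta$, and let
$Y=J^*\Yt J$ for an isometry $J$. Then, for $t\in\C$,
\[
 \norm{\beta_s(Y)+tI}
 \leq
 M:=\max\Bigl\{\max_{z\in\Delta}\abs{\beta_s(z)+t},\ \|\beta_s(\Yt)+tI\|\Bigr\}.
\]
\end{lemma}

\begin{proof}
Write $\beta_s(z)+t=(\alpha+\gamma z)/(1+sz)$, with $\alpha=s+t$ and
$\gamma=1+st$. Let $A$ be any operator with $W(A)\subseteq\Delta$. Then
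$I+sA$ is invertible, so $\norm{\beta_s(A)+tI}\leq M$ if and only if
\[
 M^2\norm{(I+sA)x}^2-\norm{(\alpha I+\gamma A)x}^2\geq0
\]
for every unit vector $x$. The left-hand side equals
$\Phi(\inner{Ax}{x},\norm{Ax}^2)$, where
\[
 \Phi(z,h)=M^2-\abs\alpha^2+2\Real\bigl((sM^2-\overline\alpha\gamma)z\bigr)
 +(kM^2-\abs\gamma^2)h.
\]

Fix a unit vector $x$, and put
$z=\inner{Yx}{x}=\langle\Yt Jx,Jx\rangle\in\Delta$. The criterion,
applied to the scalar $A=z$ and to $A=\Yt$, shows that $\Phi(z,h)\geq0$
at $h=\abs z^2$ and at $h=\|\Yt Jx\|^2$. Since $\Phi$ is affine in $h$ and
\[
 \abs z^2\leq\norm{Yx}^2\leq\|\Yt Jx\|^2,
\]
we conclude that $\Phi(z,\norm{Yx}^2)\geq0$. The criterion for $A=Y$
completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $(g,T)$ be admissible. By Subsection~\ref{ssec:faber}, we may assume
that $g\in\AD$. The Schwarz lemma, applied to $\beta_{-s}\circ g$, gives
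\[
 g(u)=\beta_s(u\psi(u)),
 \qquad
 \psi\in\AD,\quad\norm\psi_\infty\leq1.
\]
Take $J$ from Proposition~\ref{prop:dilation}, and put $Z=N\psi(SN)$.
Then $g(SN)=\beta_s(SZ)$, and $Z\in\mathcal Z$ by
Lemma~\ref{lem:weighted}(i). With $\Yt=2Z(I-sZ)^{-1}$,
formula~\eqref{eq:dilation} and Lemma~\ref{lem:mobius} give
\[
 f_g(T)=2J^*\beta_s(SZ)J-sI=\beta_s(J^*\Yt J).
\]
By Lemma~\ref{lem:constants}, we have $W(\Yt)\subseteq\Delta$ and
\[
 \max_{z\in\Delta}\abs{\beta_s(z)+t}=R+\abs{C+t},
 \qquad
 \|\beta_s(\Yt)+tI\|\leq r+\sqrt{d^2+\abs{c+t}^2}.
\]
Lemma~\ref{lem:compression} now bounds $\norm{f_g(T)+tI}$ by the
right-hand side of~\eqref{eq:main}.
\end{proof}

\subsection{The two models}\label{ssec:models}

It remains to realize both numbers in~\eqref{eq:main}. The phases below
are those of~\cite[Lemmas~3.7 and~3.8]{Lahwate}; we include the
verification. Each symbol $g_\eta$ lies in $\Sch\cap\AD$.

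\begin{lemma}[Scalar model]\label{lem:scalar}
For each $t\in\C$, there are $\eta\in\T$ and $\lambda\in\partial K_\delta$
with $\abs{f_{g_\eta}(\lambda)+t}=R+\abs{C+t}$.
\end{lemma}

\begin{proof}
Write $C+t=\abs{C+t}\omega$ with $\omega\in\T$. Put
$v_1=\beta_{-s\delta}(\omega)$ and $v_2=\beta_{-s}(\omega)$, and choose
$\eta\in\T$ with $\eta^2=v_1v_2$. Then $u=v_2/\eta\in\T$ satisfies
$\eta u=v_2$ and $\eta\overline u=v_1$. The point
$\lambda=u+\delta\overline u$ lies on $\partial K_\delta$, and the
corresponding roots are $u$ and $\delta\overline u$.
Formula~\eqref{eq:faber} holds at $\lambda$ for polynomials, and hence
for all symbols in $\AD$. By~\eqref{eq:small-circle},
\[
 f_{g_\eta}(\lambda)+t=\beta_s(v_2)+\beta_s(\delta v_1)-s+t
 =\omega+C+b\omega+t=(R+\abs{C+t})\omega.
 \qedhere
\]
\end{proof}

\begin{lemma}[Focal model]\label{lem:focal}
One has $W(A_\delta)\subseteq K_\delta$. For each $t\in\C$, there is
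$\eta\in\T$ with
$\norm{f_{g_\eta}(A_\delta)+tI}=r+\sqrt{d^2+\abs{c+t}^2}$.
\end{lemma}

\begin{proof}
For a unit vector $x\in\C^2$, the number $\chi=2x_2\overline{x_1}$ lies in
$\overline\D$, and hence
$\inner{A_\delta x}{x}=\chi+\delta\overline\chi\in K_\delta$.

Write $c+t=\ell\omega$ with $\ell\geq0$ and $\omega\in\T$. Let
$(\nu,\mu)\in\R^2$ be a unit eigenvector of $H_\ell$ for the eigenvalue
$m=r+\sqrt{d^2+\ell^2}$. Choose $v_1,v_2\in\T$ with
\begin{equation}\label{eq:phases}
 (\nu-s\delta\omega\mu)v_1=\omega\nu-s\delta\mu,
 \qquad
 (\mu-s\omega\nu)v_2=\omega\mu-s\nu.
\end{equation}
This is possible because each right-hand side is $\omega$ times the
conjugate of the coefficient on the left. Take $\mathcal M=\C$, choose
$\eta\in\T$ with $\eta^2=v_1v_2$, and put
\[
 Z=\begin{pmatrix}0&v_1\\\delta v_2&0\end{pmatrix}
 =D\begin{pmatrix}0&v_1\\v_2&0\end{pmatrix}E\in\mathcal Z.
\]
Then $Z=\Pi(\eta N)\Pi^*$ for the unitary $\Pi=\diag(v_1/\eta,1)$.

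Since $A_\delta=2N$, formula~\eqref{eq:dilation} with $J=S=I$ gives
$f_{g_\eta}(A_\delta)=2\beta_s(\eta N)-sI$. By
Lemma~\ref{lem:constants}(ii), the matrix $f_{g_\eta}(A_\delta)+tI$ is
therefore unitarily equivalent to $2aZ_++\ell\omega I$, and its norm is at
most $m$. On the other hand,~\eqref{eq:phases} gives
\[
 (Z+s\delta I)\begin{pmatrix}\mu\\\nu\end{pmatrix}
 =\omega(I+sZ)\begin{pmatrix}\nu\\\delta\mu\end{pmatrix},
 \qquad\text{that is,}\qquad
 Z_+\begin{pmatrix}\mu\\\nu\end{pmatrix}
 =\omega\begin{pmatrix}\nu\\\delta\mu\end{pmatrix}.
\]
Consequently,
\[
 (2aZ_++\ell\omega I)\begin{pmatrix}\mu\\\nu\end{pmatrix}
 =\omega H_\ell\begin{pmatrix}\nu\\\mu\end{pmatrix}
 =\omega m\begin{pmatrix}\nu\\\mu\end{pmatrix},
\]
so the norm equals $m$.
\end{proof}

Together with the upper bound, Lemmas~\ref{lem:scalar} and~\ref{lem:focal}
prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:complete}
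The upper bound also holds for an $n\times n$ matrix $g$ with entries in
$\AD$ such that $\sup_{\D}\norm{g(u)}\leq1$ and $g(0)=sI_n$, when $f_g(T)$
is defined entrywise. Indeed, the Schwarz lemma again gives
$g(u)=\beta_s(u\psi(u))$ with $\psi$ contractive, and von Neumann's
inequality holds for matrix-valued functions by the dilation theorem of
Sz.-Nagy~\cite{SzNagy}. The proof in Subsection~\ref{ssec:upper} then
applies with $J$, $S$, $N$, $D$, $V$ and $E$ replaced by direct sums of
$n$ copies of themselves.
\end{remark}

\end{document}
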